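\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LK}{[\![}
\newcommand{\RK}{]\!]}
\newcommand{\red}{{\text{\rm red}}}

\numberwithin{equation}{section}

\begin{document}

\title[An extremal argument for elasticities]{An extremal argument for elasticities of locally finitely generated monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a commutative cancellative monoid that is locally finitely generated. Zhong proved that every rational number strictly between the infimum of the asymptotic elasticities of $H$ and the elasticity of $H$ is an asymptotic elasticity, and he characterized the finitely generated monoids that are fully elastic. We give a short, self-contained proof of both theorems. To realize a number $q$, we take an element $a$ above $q$ and an element $b$ below $q$. Among the products $a^ib^j$ of elasticity at least $q$ we choose one with the largest proportion of $b$. It exists by Dickson's lemma, and all its powers have elasticity exactly $q$.
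\end{abstract}

\maketitle

\section{Introduction} \label{1}

All monoids in this note are commutative and cancellative. Suppose that each non-unit $a$ of a monoid $H$ is a product of atoms and that the set $\mathsf L(a)$ of the lengths of these products is finite. The {\it elasticity} of $a$ is $\rho(a)=\max\mathsf L(a)/\min\mathsf L(a)$, and $\rho(H)$ is the supremum of all $\rho(a)$. One calls $H$ {\it fully elastic} if each $q\in\Q$ with $1<q<\rho(H)$ is the elasticity of an element.

The study of this property goes back to Chapman, Holden, and Moore \cite{Ch-Ho-Mo06}. It holds if $H$ contains a prime element and the supremum $\rho(H)$ is attained \cite{B-C-C-K-W06}, and Geroldinger and Zhong established it for transfer Krull monoids \cite[Theorem 3.1]{Ge-Zh19}. It fails for numerical monoids other than $\N_0$, whose elasticities accumulate only at $\rho(H)$ \cite{Ba-Ne-Pe17}.

An asymptotic version is due to Baginski, Chapman, Holden, and Moore \cite{B-C-H-M06}. For a non-unit $a$, the {\it asymptotic elasticity} is
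\[
\overline\rho(a)=\lim_{k\to\infty}\rho(a^k)\,, \qquad\text{and we write}\qquad \overline R(H)=\{\overline\rho(a)\mid a\in H\setminus H^{\times}\}\,.
\]
The monoid is {\it asymptotic fully elastic} if $\overline R(H)$ contains each $q\in\Q$ with $\inf\overline R(H)<q<\rho(H)$. Our aim is a short proof of the following two theorems of Zhong \cite[Theorems 1.1 and 1.2]{Zh19}.

\begin{theorem}[Zhong] \label{theorem1}
Every locally finitely generated monoid $H$ is asymptotic fully elastic. If in addition $\inf\overline R(H)=1$, then $H$ is also fully elastic.
\end{theorem}

In the second theorem we leave out groups, for which $\overline R(H)$ is empty.

\begin{theorem}[Zhong] \label{theorem2}
Suppose that $H\ne H^{\times}$ is a monoid with $H_{\red}$ finitely generated, and put $r=\inf\overline R(H)$.
\begin{enumerate}
\item Each $q\in\Q$ with $r\le q\le\rho(H)$ is the elasticity of an element of $H$.
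\item The set $\{\rho(a)\mid a\in H,\ \rho(a)<r\}$ has no limit point other than possibly $r$.
\item $H$ is fully elastic precisely when $r=1$.
\end{enumerate}
\end{theorem}

The only earlier proof known to us is the one in \cite{Zh19}, which extends the method of \cite{Ge-Zh19}. For suitable $a$ and $b$, it computes $\overline\rho(a^ib^j)$ as a piecewise fractional linear function of $j/i$ and then determines the range of this function \cite[Proposition 3.4]{Zh19}. The computation needs a splitting lemma for linear Diophantine equations \cite[Lemma 2.2]{Zh19} and the theorem that asymptotic elasticities in finitely generated monoids are attained at powers \cite[Theorem 3.8.1]{Ge-HK06}.

We need neither of these tools, and we do not compute the function. Instead we fix $q$ first and maximize $j/(i+j)$ subject to $\rho(a^ib^j)\ge q$. If a power of the maximizer had elasticity greater than $q$, then a still higher power could absorb one more factor $b$, against maximality. Apart from the existence of the limit defining $\overline\rho$, the only input is Dickson's lemma.

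Several ingredients are borrowed. The products $a^ib^j$ and the finitely generated monoids formed by pairs of their factorizations come from \cite{Ge-Zh19, Zh19}. Lemma \ref{2.1} is the classical argument showing that $\rho(H)$ is attained in the finitely generated case (\cite{A-A-C-S93}, \cite[Theorem 3.1.4]{Ge-HK06}). Yazdonov \cite{Ya25} used saturated submonoids of $\N_0^d$ in a related way, to show that the zero-sum sequences of maximal elasticity over a finite abelian group form a finitely generated monoid. Trading a ratio for a difference, as we do in \eqref{f}, is standard in fractional programming \cite{Di67}. What we add is the extremal choice in Proposition \ref{3.2}.

Section \ref{2} fixes the notation and records the consequence of Dickson's lemma that we use. Section \ref{3} contains the proofs of both theorems.

\section{Background on monoids and factorizations} \label{2}

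We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. The additive monoid $\N_0^d$ is ordered componentwise, and $|x|$ is the sum of the coordinates of $x\in\N_0^d$. A submonoid $T\subset\N_0^d$ is {\it saturated} if $t-t'\in T$ whenever $t,t'\in T$ and $t'\le t$.

{\it Dickson's lemma} \cite{Di13} says that a set of pairwise incomparable elements of $\N_0^d$ is finite. Indeed, every infinite sequence in $\N_0$ has a non-decreasing infinite subsequence, and passing to subsequences $d$ times gives the same for $\N_0^d$.

\smallskip
\noindent
{\bf Monoids.} For a monoid $H$, let $H^{\times}$ be its group of units and $H_{\red}=H/H^{\times}$. If $H^{\times}=\{1\}$, then $H$ is {\it reduced}. An {\it atom} is a non-unit that is not a product of two non-units. For $a\in H$, the divisors of the powers of $a$ form a submonoid $\LK a\RK$, and $H$ is {\it locally finitely generated} if all the monoids $\LK a\RK_{\red}$ are finitely generated. This holds in particular if $H_{\red}$ is finitely generated, because $\LK a\RK_{\red}$ is generated by those generators of $H_{\red}$ that it contains.

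Let $H$ be reduced and finitely generated, with a minimal generating set $\{u_1,\ldots,u_s\}$. Every atom belongs to this set. Conversely, each $u_\nu$ is an atom: a product of two or more generators that equals $u_\nu$ must involve $u_\nu$ by minimality, and cancelling it would write $1$ as a non-empty product of non-units. We put
\[
\pi\colon\N_0^s\to H\,,\qquad \pi(x)=u_1^{x_1}\cdots u_s^{x_s}\,.
\]
The elements $x\in\pi^{-1}(a)$ are the {\it factorizations} of $a$, and $|x|$ is the {\it length} of $x$. As $H$ is reduced and cancellative, distinct factorizations of $a$ are incomparable, so there are only finitely many of them.

\smallskip
\noindent
{\bf Lengths and elasticities.} For units $a$ we put $\mathsf L(a)=\{0\}$ and $\rho(a)=1$. If $b\in\LK a\RK$, then $\mathsf L(b)$ is the same whether it is computed in $H$, in $H_{\red}$, or in $\LK a\RK_{\red}$. Hence all sets $\mathsf L(b)$ in a locally finitely generated monoid $H$ are finite and non-empty. Multiplying factorizations shows that
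\begin{equation} \label{add}
\begin{aligned}
\max\mathsf L(ab)&\ge\max\mathsf L(a)+\max\mathsf L(b)\,,\\
\min\mathsf L(ab)&\le\min\mathsf L(a)+\min\mathsf L(b)
\end{aligned}
\end{equation}
for all $a,b\in H$. Let $a$ be a non-unit. By \eqref{add} and Fekete's lemma on subadditive sequences, $\max\mathsf L(a^k)/k$ has a limit $\ge1$ (possibly infinite) and $\min\mathsf L(a^k)/k$ has a finite limit $\ge 0$. Thus $\overline\rho(a)$ exists. Moreover, \eqref{add} gives $\rho(a^k)\le\rho(a^{kN})$ for all $N\in\N$, so that
\begin{equation} \label{powers}
\rho(a^k)\le\overline\rho(a)\le\rho(H)\qquad\text{for all } k\in\N\,.
\end{equation}

The following lemma supplies all the maxima that we need.

\begin{lemma} \label{2.1}
Let $T\ne\{0\}$ be a saturated submonoid of $\N_0^d$, and let $\lambda,\mu\colon T\to\N_0$ be additive maps with $\mu(t)>0$ for all $t\ne0$. Then $\lambda/\mu$ attains a maximum on $T\setminus\{0\}$.
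\end{lemma}

\begin{proof}
By Dickson's lemma, $T\setminus\{0\}$ has finitely many minimal elements. Let $\alpha$ be the largest value of $\lambda/\mu$ on them. Since $T$ is saturated, repeated subtraction writes each element of $T$ as a sum of minimal elements. So $\lambda\le\alpha\mu$ holds on all of $T$.
\end{proof}

\section{Elasticities in locally finitely generated monoids} \label{3}

Let $H$ be locally finitely generated, and let $q=m/n$ with coprime $m,n\in\N$. For $a\in H$ we define the integer
\begin{equation} \label{f}
f_q(a)=n\max\mathsf L(a)-m\min\mathsf L(a)\,.
\end{equation}
If $a$ is a non-unit, then $f_q(a)$ has the same sign as $\rho(a)-q$. By \eqref{add},
\begin{equation} \label{super}
f_q(ab)\ge f_q(a)+f_q(b)\qquad\text{for all } a,b\in H\,.
\end{equation}

Our first lemma is needed only for Theorem \ref{theorem2}. Its first part is classical, and the other two correspond to \cite[Lemma 3.1.4 and the proof of Theorem 1.2]{Zh19}.

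\begin{lemma} \label{3.1}
Let $H\ne\{1\}$ be a reduced finitely generated monoid with atoms $u_1,\ldots,u_s$, and put $r_0=\min\{\overline\rho(u_1),\ldots,\overline\rho(u_s)\}$.
\begin{enumerate}
\item There is a non-unit $a\in H$ with $\rho(a)=\rho(H)$.
\item If $q\in\Q$ and $0<q<r_0$, then $\rho(a)\le q$ for only finitely many $a\in H$.
\item $r_0=\inf\overline R(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By cancellativity, $\{(x,y)\in\N_0^{2s}\mid\pi(x)=\pi(y)\}$ is a saturated submonoid of $\N_0^{2s}$. By Lemma \ref{2.1}, $|y|/|x|$ attains a maximum on its nonzero elements, and this maximum is $\rho(H)$ by definition.

2. Write $q=m/n$ as above, and choose $N\in\N$ with $\rho(u_\nu^N)>q$ for all $\nu$. Then $f_q(u_\nu^N)\ge1$, while $f_q(u_\nu)=n-m>-m$. For $x\in\N_0^s$, split $u_\nu^{x_\nu}$ into $\lfloor x_\nu/N\rfloor$ factors $u_\nu^N$ and fewer than $N$ factors $u_\nu$. By \eqref{super},
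\[
f_q(\pi(x))\ge\sum_{\nu=1}^s\lfloor x_\nu/N\rfloor-sNm\,,
\]
which is positive for all but finitely many $x$.

3. The powers of a non-unit $a$ are pairwise distinct, so 2.\ gives $\overline\rho(a)\ge q$ for each positive rational $q<r_0$. Hence $\overline\rho(a)\ge r_0$. Finally, $r_0\in\overline R(H)$.
\end{proof}

The next proposition is the main step.

\begin{proposition} \label{3.2}
Let $H$ be a locally finitely generated monoid, let $a,b\in H$ be non-units, and let $q\in\Q$ satisfy $\overline\rho(b)\le q\le\rho(a)$. Then there is a non-unit $c=a^ib^j$, with $i,j\in\N_0$, such that $\rho(c^k)=q$ for all $k\in\N$. In particular, $\rho(c)=\overline\rho(c)=q$.
\end{proposition}

\begin{proof}
After replacing $H$ by $\LK ab\RK_{\red}$, we may assume that $H$ is reduced and finitely generated, with $\pi\colon\N_0^s\to H$ as in Section \ref{2}. Write $q=m/n$ as above and $f=f_q$. Call a pair $(i,j)\in\N_0^2\setminus\{(0,0)\}$ {\it admissible} if $f(a^ib^j)\ge0$. The pair $(1,0)$ is admissible because $\rho(a)\ge q$.

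We first show that some admissible pair maximizes $j/(i+j)$. Let $T$ be the set of all $(i,j,e,x,y)\in\N_0^3\times\N_0^s\times\N_0^s$ with
\[
\pi(x)=\pi(y)=a^ib^j\qquad\text{and}\qquad n|y|-m|x|=e\,.
\]
These equations are preserved under sums and, as $H$ is cancellative, under non-negative differences. So $T$ is a saturated submonoid of $\N_0^{2s+3}$. Only its zero element has $i=j=0$. Since $f(a^ib^j)$ is the largest value of $n|y|-m|x|$ over all factorizations $x,y$ of $a^ib^j$, the pairs $(i,j)$ that occur in $T\setminus\{0\}$ are exactly the admissible ones. Now apply Lemma \ref{2.1} with $\lambda=j$ and $\mu=i+j$.

Let $(i,j)$ be a maximizing pair and $c=a^ib^j$. By \eqref{super}, $f(c^k)\ge kf(c)\ge0$ for all $k\in\N$, and we have to show that $f(c^k)=0$. Suppose that $f(c^k)>0$ for some $k$. Then $i>0$, since every power of $b$ has elasticity at most $\overline\rho(b)\le q$ by \eqref{powers}. For large $N\in\N$ we get
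\[
f(c^{kN}b)\ge Nf(c^k)+f(b)\ge0\,,
\]
so the pair $(kNi,\,kNj+1)$ is admissible. But $i>0$ implies
\[
\frac{kNj+1}{kN(i+j)+1}>\frac{j}{i+j}\,,
\]
which contradicts the choice of $(i,j)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theorem1}]
Let $q\in\Q$ with $\inf\overline R(H)<q<\rho(H)$. There are non-units $a,b$ with $\overline\rho(b)<q<\rho(a)$, and Proposition \ref{3.2} yields a non-unit $c$ with $\rho(c)=\overline\rho(c)=q$. This proves both assertions.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theorem2}]
We may replace $H$ by $H_{\red}$.

1. By parts 1 and 3 of Lemma \ref{3.1}, there are non-units $a,b$ with $\rho(a)=\rho(H)$ and $\overline\rho(b)=r$. Proposition \ref{3.2} therefore applies to each $q\in\Q$ with $r\le q\le\rho(H)$.

2. By parts 2 and 3 of Lemma \ref{3.1}, only finitely many elasticities lie below any given rational $q<r$. So no number smaller than $r$ is a limit point, and clearly no larger number is.

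3. If $r=1$, then $H$ is fully elastic by 1. If $r>1$, choose $q\in\Q$ with $1<q<r$. Then $q<\rho(H)$ by \eqref{powers}, and only finitely many of the rational numbers between $1$ and $q$ are elasticities. Hence $H$ is not fully elastic.
\end{proof}

Cancellativity is what makes the monoid $T$ in Proposition \ref{3.2} saturated. The final example shows that the theorems are false without it.

\begin{example} \label{ex}
Let $S$ be the commutative semigroup with identity that is generated by $u,v$ subject to the relation $u^3v=uv^4$. This relation preserves the degree $D=3i+2j$ of $u^iv^j$, so $S$ is reduced with atoms $u,v$, and its sets of lengths are finite. Powers of $u$ and of $v$ factor uniquely. The factorizations of any other element, of degree $D$ say, are all the solutions $(i,j)\in\N^2$ of $3i+2j=D$. Their lengths are $(D-i)/2=(D+j)/3$. Among them is one with $i\le2$ and one with $j\le3$, so the elasticity is less than $3/2$ and tends to $3/2$ as $D\to\infty$. Thus $\overline R(S)=\{1,3/2\}$ and $\rho(S)=3/2$, and only finitely many elasticities lie below $5/4$. Although $\inf\overline R(S)=1$, the semigroup $S$ is neither asymptotic fully elastic nor fully elastic.
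\end{example}

\end{document}
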